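\documentclass[aps,pra,eqsecnum,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vac}{{\rm vac}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\dw}{\frac{{\rm d}\omega}{2\pi}}
\begin{document}

\title{Optimal Maintenance of Coherence and Polarization Evolution\\ in a Driven Supersymmetric Multiphoton Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well an external driving field can maintain the coherence of a two-level atom coupled to a thermal reservoir, with no weak-coupling or Markov approximation. Suppose that the noise spectrum $S$ is positive with a power-law tail, and that the Rabi frequency is limited by a large nondecreasing envelope $\Omega(t)$. The least infidelity that can be guaranteed throughout $[0,T]$ is then asymptotically $\int_0^T S(\Omega(t))\,{\rm d}t$, as long as this number is small. Coherence can be maintained forever under some multiple of the envelope if and only if the integral converges at $T=\infty$. In the supersymmetric multiphoton model, a field that removes the reservoir retains at most half of the multiphoton coupling. We attain this value, with asymptotically optimal error for tails slower than $\omega^{-2}$, and obtain the resulting polarization equation.
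\end{abstract}
\maketitle

\section{Introduction}

A quantum computer has to keep its qubits from becoming entangled with their surroundings. One way of doing so is to drive each qubit so fast that its coupling to the environment averages out \cite{VL}. Shen and Ruan \cite{SR}, following Zhang, used a second-order master equation to write down a restriction equation under which a driving field would eliminate decoherence. Assuming that the reservoir had been removed in this way, they derived a second-order equation for the polarization in the supersymmetric multiphoton Jaynes--Cummings model. In this paper we treat both problems at arbitrary reservoir coupling and optimize over all driving fields.

The literature contains three kinds of results on the first problem.
(i) To second order in the coupling, the error is an overlap of the noise spectrum with a filter function \cite{KK}. A constant drive samples the spectrum at its Rabi frequency \cite{Yan}, and Gordon, Kurizki and Lidar optimized the overlap under an energy constraint \cite{GKL}.
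(ii) For instantaneous $\pi$ pulses the model is exactly solvable. Khodjasteh, Erd\'elyi and Viola \cite{KEV} used this to prove a nonperturbative lower bound on the error, which does not grow with the storage time, and they asked what continuous controls can achieve. Long-time storage and soft cutoffs have been studied for such pulse sequences in \cite{plateau,WL}.
(iii) Rigorous upper bounds, of first order in the cycle time, are known for periodic controls \cite{Bach,HBL}.

On the second problem, pulse sequences are known that protect the one-photon Jaynes--Cummings interaction from slow classical noise and retain half of its strength \cite{Gros,Arr}.

Here we prove a nonperturbative lower bound for all amplitude-limited fields and construct fields that attain it, including its leading constant. This yields a necessary and sufficient condition for maintaining coherence forever. To our knowledge neither result was known.

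In section II we derive the optimal error and the restriction on the envelope (Theorems 1 and 2). In section III we treat the multiphoton model together with the reservoir and the drive (Theorem 3) and obtain its polarization equation.

\section{Maintenance of Coherence}

We start from the Hamiltonian used in \cite{SR} ($\hbar=1$),
\begin{equation}
H=\frac{\omega_0}{2}\sigma_z+\sum_j\omega_ja_j^\dagger a_j+\sigma_z\sum_jg_j(a_j+a_j^\dagger)-\frac d2[E(t)\sigma_++E^*(t)\sigma_-].
\end{equation}
In the interaction picture it becomes $\sigma_zB(t)+H_{\rm d}(t)$, where $H_{\rm d}$ generates rotations about a horizontal axis at the Rabi frequency $d|E(t)|$. A measurable field is {\it admissible} if $d|E(t)|\le\Omega(t)$. The envelope $\Omega$ is finite and nondecreasing, and $\Omega_0=\Omega(0)>0$.

The reservoir is initially thermal and uncorrelated with the atom. Let $J(\omega)$ be the continuum limit of $\sum_jg_j^2\delta(\omega-\omega_j)$, extended as an odd function. Then
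\begin{equation}
C(t)=\langle B(t)B(0)\rangle=\int G(\omega)e^{-i\omega t}\dw,\qquad
G(\omega)=\frac{2\pi J(\omega)}{1-e^{-\beta\omega}},\qquad
S(\omega)=\frac{G(\omega)+G(-\omega)}2 .
\end{equation}
We use two hypotheses, and assume both unless stated otherwise.

(A) $G$ is continuous, strictly positive, and $O(|\omega|^{-s})$ for some $s>0$.

(B) $G$ is Lipschitz, $G'=O(|\omega|^{-s-1})$, and $\omega^sS(\omega)\to\kappa>0$ as $\omega\to\infty$.

The Drude reservoir ($s=1$) and the Brownian oscillator reservoir ($s=3$) satisfy both at every coupling strength and positive temperature.

In the Araki--Woods representation \cite{AW} the thermal state is a Fock vacuum $|\vac\rangle$, and $B=b+b^\dagger$ with $b(t)=\int\sqrt{G/2\pi}\,e^{-i\omega t}b_\omega\,{\rm d}\omega$. The undriven propagator is a $\sigma_z$-dependent Weyl operator times a phase, and the bounded drive is included by its Dyson series. The full propagator obeys the usual pull-through formula
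\begin{equation}
[b_\omega,U(t,t')]=-i\sqrt{G(\omega)/2\pi}\int_{t'}^te^{i\omega r}U(t,r)\sigma_zU(r,t')\,{\rm d}r.\label{pull}
\end{equation}
Calculations with unsmeared fields are understood with a smooth ultraviolet cutoff. Our bounds are uniform in this cutoff, and the propagators converge strongly when it is removed.

To measure coherence, we prepare the atom in a maximally entangled state $\Phi$ with an idle reference qubit and put $\Psi_0=\Phi\otimes\vac$. Let $\rho(t)$ be the state of the two qubits at time $t$. We define
\begin{equation}
\varepsilon(t)=1-\max_W\langle W\Phi|\rho(t)|W\Phi\rangle,\qquad
\Theta(T)=\int_0^TS(\Omega(t))\,{\rm d}t,
\end{equation}
where $W$ runs over atomic unitaries. A known rotation is therefore not counted as an error.

Below, $\gamma$ is a small parameter. Constants $c$ depend only on the reservoir, while $c_\gamma$ and the constants in $O(\cdot)$ may also depend on $\gamma$. We write $\hat f(\omega)=\int e^{i\omega t}f(t)\,{\rm d}t$, and ${\cal P}_\mu$ for the projection in $L^2$ onto frequencies $|\omega|\le\mu$. We fix a nonnegative Schwartz function $\phi$ of integral one with $\hat\phi$ supported in $[-1,1]$, and set $\phi_\mu(t)=\mu\phi(\mu t)$.

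\medskip
{\it A sum rule.} Let $\sigma_a(t)=U(t,0)^\dagger\sigma_aU(t,0)$. Since $b_\omega$ commutes with $\sigma_a$, Eq.~(\ref{pull}) gives
\begin{equation}
[b_\omega,\sigma_a(T)]=\sqrt{G(\omega)/2\pi}\int_0^Te^{i\omega t}\,i[\sigma_z(t),\sigma_a(T)]\,{\rm d}t.\label{comm}
\end{equation}
Define Hermitian $2\times2$ matrices
\[
f_a(t)=8^{-1/2}\langle\vac|\,i[\sigma_z(t),\sigma_a(T)]\,|\vac\rangle\qquad(0\le t\le T),
\]
extended by zero to other times. We regard $f=(f_x,f_y,f_z)$ as a real vector with $|f|^2=\frac12\sum_a{\rm Tr}f_a^2$.

Let $W_t$ be an optimal unitary, $\Pi_t$ the projector onto $W_t\Phi$, and $\sigma_a^\circ(t)=W_t^\dagger\sigma_aW_t$. On $\Psi_0$ the matrix $\sigma_a^\circ(t)$ acts in the same way as its transpose $Z_a$ on the reference, and $Z_a$ commutes with $U$. From $\sum_a(\sigma_a-Z_a)^2=8(1-\Pi_t)$ we get
\begin{equation}
\sum_a\|[\sigma_a(t)-\sigma_a^\circ(t)]\Psi_0\|^2=8\varepsilon(t).\label{close}
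\end{equation}
The vector $\sigma_a^\circ(T)\Psi_0$ has no one-particle component, and that of $\sigma_a(T)\Psi_0$ is given by Eq.~(\ref{comm}). Since $|\hat f|^2$ is even, it follows that
\begin{equation}
\varepsilon(T)\ge\int S(\omega)|\hat f(\omega)|^2\dw.\label{sum}
\end{equation}
This exact inequality is a relative of the fluctuation--response inequalities \cite{FRI}. The full response function $f$ takes the place of the filter function.

Put $\bar\varepsilon=\sup_{t\le T}\varepsilon(t)$. In a product $\sigma_z(t)\sigma_a(T)\Psi_0$ we can apply Eq.~(\ref{close}) to the right factor, move that factor to the reference, and apply Eq.~(\ref{close}) again. Thus both factors can be replaced by their circled versions at a cost $2\sqrt{8\bar\varepsilon}$. The same holds for the reversed product and for any unit combination of Pauli operators. Moreover $\dot\sigma_z(t)$ is $d|E(t)|$ times such a combination. For circled operators $|f|$ equals one. Hence, on $[0,T]$,
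\begin{equation}
\big||f|-1\big|\le7\sqrt{\bar\varepsilon},\qquad|\dot f|\le(1+7\sqrt{\bar\varepsilon})\,\Omega(t).\label{lip}
\end{equation}

\medskip
{\it The lower bound.} A vector of nearly unit length and limited speed must have weight at low frequencies. (See \cite{BG} for a use of this principle with static errors.) By convexity of $y^{-s/2}$,
\[
h(x)=\max\{0,\,1+\tfrac s2(1-x^2)\}\le|x|^{-s}.
\]
Suppose that $||f|-1|\le\gamma$ and $|\dot f|\le(1+3\gamma)\Omega$ on an interval $I$, with $\Omega$ constant. Taper $1_If$ linearly to zero over a length $1/\Omega$ at each end. This changes it by $O(1/\Omega)$ in squared norm. For the tapered function $\tilde f$, Parseval's identity bounds the integral with weight $h(\omega/\Omega)$ below by $(1+\frac s2)\|\tilde f\|^2-\frac s2\Omega^{-2}\|\partial_t\tilde f\|^2$. We undo the taper using $\|p+p'\|^2\ge(1-\gamma)\|p\|^2-\|p'\|^2/\gamma$ and find
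\begin{equation}
\int h(\omega/\Omega)\,|\widehat{1_If}|^2\dw\ge(1-c\gamma)|I|-c_\gamma/\Omega.\label{local}
\end{equation}
For $|I|<2/\Omega$ this is trivial.

Now assume $7\sqrt{\bar\varepsilon}\le\gamma$. Let $\Omega_j=(1+\gamma)^j\Omega_0$, and let $I_j\subset[0,T]$ be the interval on which $\Omega_j\le\Omega(t)<\Omega_{j+1}$. For a given $\mu$, the windows $w_j=\phi_{\gamma\mu}*1_{I_j}$ satisfy
\[
\sum_jw_j^2\le1,\qquad\|w_j-1_{I_j}\|^2\le c_\gamma/\mu,\qquad
{\cal P}_\mu(w_jf)={\cal P}_\mu(w_j{\cal P}_{(1+\gamma)\mu}f).
\]
Consequently
\begin{equation}
\|{\cal P}_{(1+\gamma)\mu}f\|^2\ge\sum_{j:\,\gamma\Omega_j\le\mu}\Big[(1-\gamma)\|{\cal P}_\mu(1_{I_j}f)\|^2-c_\gamma/\mu\Big].\label{super}
\end{equation}
Since $S$ is positive, $S(\omega)\ge(1-\gamma)\kappa\max(|\omega|,\gamma\Omega_0)^{-s}$ for large $\Omega_0$. Integrating Eq.~(\ref{super}) against $\kappa s\mu^{-s-1}{\rm d}\mu$ over $\mu\ge\gamma\Omega_0$ therefore gives
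\[
\int S|\hat f|^2\dw\ge(1-c\gamma)\kappa\sum_j\int\frac{|\widehat{1_{I_j}f}|^2}{\max(|\omega|,\gamma\Omega_j)^s}\dw-c_\gamma\Omega_0^{-s-1}.
\]
For small $\gamma$ we have $\max(|x|,\gamma)^{-s}\ge h(x)$. By Eqs.~(\ref{sum})--(\ref{local}), every admissible field with $7\sqrt{\bar\varepsilon}\le\gamma$ satisfies
\begin{equation}
\varepsilon(T)\ge(1-c\gamma)\Theta(T)-c_\gamma\Omega_0^{-s-1}.\label{lower}
\end{equation}

\medskip
{\it A periodic waveform.} To attain this bound we need a waveform that cancels slow noise to high order while its spectrum stays close to the Rabi frequency.

A {\it pulse} is a piecewise constant $H_{\rm d}$ of Rabi frequency at most one on a finite interval. Let $R(t)$ be its propagator and write $R^\dagger\sigma_zR=\bn(t)\cdot\sigma$. The final value of $R$, up to sign, is its {\it gate}. A pulse is {\it closed} if its gate is the identity.

Let $B_p$ be noncommuting symbols of degree $p+1$ that commute with the Pauli matrices. A pulse has {\it order} $q$ if the time-ordered exponential of $-i\,\bn(t)\cdot\sigma\sum_pB_pt^p$ has no traceless part in degrees up to $q$. We call its traceless part of degree $q+1$ its error. The error is unchanged by a time shift, and is multiplied by $r^{q+1}$ if the pulse is slowed by a factor $r$. Errors of successive pulses add, each conjugated by the preceding gates. A pulse of order $q$ has vanishing moments $\int t^p\bn\,{\rm d}t$ for $p<q$.

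Every gate has a realization of every order. We recall the argument of Khodjasteh, Lidar and Viola \cite{KLV}. Order zero is clear. Suppose that $F$ and $F^{-1}$ are realized to order $q$, with errors $e$ and $e'$. Consider two composite pulses: $F$ slowed by $2^{1/(q+1)}$ followed by $F^{-1}$, and the sequence $F,F^{-1},F$. Both have error $2e+F^\dagger e'F$. Let $X,Y$ be $\pi$ rotations of order $q$. In the closed sequence $XYXYYXYX$, each of $X$ and $Y$ starts once from each of the four Pauli frames. Insert the first composite pulse after each of the first three steps, and append the second. The resulting gate is $F$. Every error is summed over its four Pauli conjugates and cancels, so the order is $q+1$.

Fix $q\ge s/2$. We claim that a closed pulse can have arbitrarily prescribed moments of orders $p<q$ about its initial point, or about its final point. Placing a closed pulse between order-$q$ realizations of $F$ and $F^{-1}$ rotates its vector $\bn$ at will and adds no such moments. A slowed identity gate of order $q$ provides a gap with no such moments.

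For each $p<q$ there is a closed pulse whose first nonzero moment is the $p$th. For $p=0$ take zero field. Given one for $p$, follow it by a gap and by a copy rotated so as to reverse that moment. The next moment is then a nonconstant affine function of the gap, so it can be made nonzero. Finite sums of rotated copies of a nonzero vector fill $\mathbb R^3$. The moments can thus be adjusted one after another by adding pulses farther from the reference point, which proves the claim.

Now take $M$ full turns about the $x$ axis at unit speed, so that $\bn=(0,\sin t,\cos t)$. By the claim, we can prepend a closed pulse so that the first $q$ iterated primitives of $\bn$, started from zero, join the zero-mean periodic primitives of $(0,\sin t,\cos t)$. We append another closed pulse that brings them back to zero. Neither addition depends on $M$. Call the result $w$.

Apply $q$ times the concatenation $w\mapsto wXwYwXwY$ \cite{KL}, with $X,Y$ of order $q$. Each step raises the order by one. We obtain a closed pulse of order $q$, which we repeat periodically, and we write $\bn(t)=\sum_l\bn_le^{-i\nu_lt}$. Here $\bn_0=0$ and $\sum_l|\bn_l|^2=1$. The $q$th primitive of $\bn$ is periodic and bounded uniformly in $M$, and it has length one outside a fraction $O(1/M)$ of the period. Jensen's inequality and Parseval's identity give
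\begin{equation}
{\cal I}[\bn]\equiv\sum_{l\ne0}|\bn_l|^2|\nu_l|^{-s}\le\Big(\sum_{l\ne0}|\bn_l|^2\nu_l^{-2q}\Big)^{s/2q}\le1+O(1/M).\label{I}
\end{equation}
We fix $M$ so that ${\cal I}[\bn]\le1+\gamma$. When this waveform is run at Rabi frequency $\Omega$, the Hamiltonian in the frame of $R$ is $\bn(\Omega t)\cdot\sigma\,B(t)$. We denote its propagator by $V$.

\medskip
{\it The fast noise.} Choose a smooth even cutoff $0\le\chi\le1$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. For $1\le\Lambda\le\Omega$ put $G_<=G\chi(\omega/\Lambda)$ and $G_>=G-G_<$. The reservoir embeds isometrically into two independent reservoirs with these spectra, so that $B=B_<+B_>$. Applying $\|\hat F\|_1\le c(\|F\|_2\|F'\|_2)^{1/2}$ to dyadic pieces of $G$, and then Bernstein's inequality, we get
\begin{equation}
\|C\|_1\le c,\qquad\|C_>\|_1\le c\Lambda^{-s},\qquad\|\partial_t^pC_<\|_1=O(\Lambda^p).\label{L1}
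\end{equation}

Call a vector {\it reachable} if it is obtained from a unit vector with the reservoir in $|\vac\rangle$ by evolutions over successive disjoint intervals and by atomic unitaries. Either reservoir may be switched off on some intervals, and convex combinations are allowed. By Eq.~(\ref{pull}), commuting $b_>(t)$ through these evolutions inserts $\sigma_z$ at a time $r$ with weight $-iC_>(t-r)$. Hence every reachable $\Psi$ satisfies
\[
\|b_>(t_1)\cdots b_>(t_m)\Psi\|\le\|C_>\|_1^m .
\]
The same argument for $b_<$, followed by normal ordering, gives
\begin{equation}
\|\partial^{p_1}B_<(t_1)\cdots\partial^{p_m}B_<(t_m)\Psi\|=O(\Lambda^{m/2+p_1+\dots+p_m}).\label{mom}
\end{equation}
These bounds do not depend on how long the system has been evolving.

On an interval of length $L$, expand $V=V_<(1+D_1+D_2+\cdots)$ in powers of $B_>$, where $V_<$ is the propagator without $B_>$. Suppose that $x=L\|C_>\|_1\le1$. In $\|D_m\Psi\|^2$ the $2m$ fields multiply a unitary kernel that commutes with them. Normal ordering gives at most $4^m(2m-1)!!\le8^mm!$ terms. We bound each contraction by $|C_>|$ and each remaining field by $\|C_>\|_1$. The sum of these bounds is symmetric in the times, so the two time orderings supply a factor $m!^{-2}$. Each term integrates over the cube to at most $x^m$. Thus
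\begin{equation}
\|D_m\Psi\|\le\frac{(8x)^{m/2}}{\sqrt{m!}},\qquad
\|D_1\Psi\|^2\le\int G_>\|\hat y\|^2\dw+4x^2,\label{dyson}
\end{equation}
where in the second bound the contraction has been kept exactly. Here $y$ vanishes outside the interval, and inside it
\[
y(t)=\sum_an_a(\Omega t)\,\xi_a(t),\qquad\xi_a(t)=V_<^\dagger(t)\sigma_aV_<(t)\Psi .
\]

We next estimate this integral for any vectors $\xi_a(t)$ whose Gram matrix is at most a constant $\theta$ and which satisfy $\|\dot\xi_a\|=O(\Omega^{1/2})$. Assume that $L$ is bounded below and that $\Lambda^{-s}=o(\Omega^{1-s})$.

Extend $\xi_a$ by zero and convolve it with $\phi_{\gamma'\Omega}$, for a small fixed $\gamma'$. This changes $y$ by $O(L/\Omega)$ in squared $L^2$ norm. With the weight $G_>\le c\Lambda^{-s}$, the change is $o(L\Omega^{-s})$. After smoothing, the harmonic $l$ occupies the band $|\omega-\nu_l\Omega|\le\gamma'\Omega$ and has squared norm at most $\theta|\bn_l|^2L$. These bands are disjoint. We have $|\bn_l|=|\bn_{-l}|$, and $G(\omega)\sim2\kappa\omega^{-s}$ while $G(-\omega)=o(\omega^{-s})$ as $\omega\to\infty$. Letting $\Omega\to\infty$ and then $\gamma'\to0$, we obtain
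\begin{equation}
\int G_>\|\hat y\|^2\dw\le\big(\theta\,{\cal I}[\bn]+o(1)\big)\,L\,S(\Omega).\label{osc}
\end{equation}

\medskip
{\it The slow noise.} We now choose
\[
\zeta=\tfrac14\min(s,1),\qquad\eta=\frac{\zeta}{4s},\qquad\Lambda=\Omega^{1-\eta},\qquad q\ge\frac{2s+2}\eta,\qquad L\le2\Omega^{s-\zeta}.
\]
Then $x=O(\Omega^{-3\zeta/4})$.

Over one period, expand $V_<$ to order $q$, with the unitary factor of the Dyson remainder on the left, and expand each $B_<$ by Taylor's formula. By Eq.~(\ref{mom}), a term or remainder of degree $j$ is $O((\Lambda/\Omega)^j)$ on reachable vectors. The part of degree at most $q$ acts trivially on the atom. Hence, on reachable vectors, the one-period propagator differs from the average of its four Pauli conjugates by $O(\Omega^{-\eta q})$.

This average acts only on the reservoir and preserves reachability. Telescoping over the $O(\Omega^{s+1})$ periods gives, for every Pauli frame $P\in\{1,\sigma_x,\sigma_y,\sigma_z\}$,
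\begin{equation}
\|PV_<P\,\Psi-A_<\Psi\|=O(\Omega^{-s-1}).\label{slow}
\end{equation}
Here $A_<$ is a contraction on the reservoir that does not depend on $P$. At times inside a period there is a further error $O(\Lambda^{1/2}/\Omega)$.

\medskip
{\it The complete field.} The field consists of stages. A stage that begins at time $t_j$ uses the Rabi frequency $\Omega_j=\Omega(t_j)$, which redefines $\Omega_j$. It first spends a time $2\pi/\Omega_j$ moving to a Pauli frame $P_j$, and then repeats the waveform. It ends after the first period at which either its length has reached $\Omega_j^{s-\zeta}$ or the envelope exceeds $(1+\gamma)\Omega_j$. In the latter case we call it interrupted. The frames serve the same purpose as in randomized decoupling \cite{rand}.

For the moment, switch off the reservoir during the changes of frame. In the frame of $R$ the state after stage $j$ is then $\Psi_j=P_jVP_j\Psi_{j-1}$, which is reachable. Let $\Pi$ project onto $\Phi$ and put $e_j=\|(1-\Pi)\Psi_j\|^2$.

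The average of $PVP$ over the four frames is a contraction on the reservoir, and the deviations from it have zero mean. The mean square deviation of four vectors from their average is at most their mean square distance from any fixed vector. We can therefore choose $P_j$ so that
\begin{equation}
e_j\le e_{j-1}+\frac14\sum_P\|PVP\,\Psi_{j-1}-A_<\Psi_{j-1}\|^2.\label{step}
\end{equation}
By Eqs.~(\ref{dyson}) and (\ref{slow}) the last term is always $O(\Omega_j^{-3\zeta/4})$. The frequencies of the interrupted stages increase geometrically, so together these stages contribute $O(\Omega_0^{-3\zeta/4})$.

Consider an uninterrupted stage and assume $e_{j-1}\le\gamma^2$. The Gram matrix of the $\xi_a$ is at most one plus the length of the atomic Bloch vector. By Eq.~(\ref{slow}) it is at most $1+3\gamma+o(1)$. Equation (\ref{mom}) gives $\|\dot\xi_a\|=O(\Lambda^{1/2})$. Also $x^2=o(LS(\Omega_j))$, since $LS(\Omega_j)$ is of order $\Omega_j^{-\zeta}$. For large $\Omega_0$, Eqs.~(\ref{dyson})--(\ref{step}) thus yield
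\[
e_j-e_{j-1}\le(1+c\gamma)\int_{t_j}^{t_{j+1}}S(\Omega(t))\,{\rm d}t .
\]
If $\Theta(T)$ is small enough and $\Omega_0$ is large enough, the assumption $e_{j-1}\le\gamma^2$ holds by induction for all stages that begin before $T$. Inside a stage the error amplitude exceeds $\sqrt{e_{j-1}}$ by at most $O(\Omega_0^{-3\zeta/8})$.

Finally we restore the reservoir during the changes of frame. The first bound of Eq.~(\ref{dyson}), applied to the whole reservoir, shows that each change alters the state by $O(\Omega_j^{-1/2})$. Each uninterrupted stage uses at least $c\Omega_j^{-\zeta}$ of $\Theta(T)\le1$. The alterations therefore add up to $O(\Omega_0^{\zeta-1/2})$. Taking $W=R(t)$, we arrive at
\begin{equation}
\sup_{t\le T}\varepsilon(t)\le(1+c\gamma)\Theta(T)+c_\gamma\Omega_0^{-3\zeta/4}.
\end{equation}
Together with Eq.~(\ref{lower}), this proves the first result. (Bounded values of $\Omega_0$ are absorbed into the constant.)

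\medskip
{\bf Theorem 1.} {\it Assume (A) and (B). For every $\delta>0$ there are constants $\Theta_\delta,c_\delta>0$, depending only on $\delta$ and the reservoir, such that for every nondecreasing envelope and every $T\le\infty$ with $\Theta(T)\le\Theta_\delta$,}
\begin{equation}
\Big|\inf_{E\ {\rm admissible}}\ \sup_{t\le T}\varepsilon(t)-\Theta(T)\Big|\le\delta\,\Theta(T)+c_\delta\,\Omega_0^{-\frac3{16}\min(s,1)}.
\end{equation}

\medskip
{\it Infinite times.} It remains to see how much coherence is lost when $\Theta(\infty)=\infty$. The following argument uses only (A). Fix an admissible field on $[0,\infty)$ and let $S_*(\mu)=\min_{|\omega|\le\mu}S(\omega)$. Call a measurable set ${\cal T}$ of times {\it thin} if
\begin{equation}
\int_{\cal T}S_*\big(K\Omega(t+1)\big)\,{\rm d}t<\infty\quad\hbox{for some }K>0.\label{thin}
\end{equation}
Bounded sets are thin, and so are finite unions of thin sets.

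Let $\Sigma_a$ be the weak operator limit of $\sigma_a(T_n)$ along some sequence $T_n\to\infty$. Let $\psi$ be a unit vector with finitely many reservoir quanta, and put $F(t)=\langle\psi|i[\sigma_z(t),\Sigma_a]|\psi\rangle$. We first show that $\{t:|F(t)|>\alpha\}$ is thin for each $\alpha>0$.

Define $F_n$ in the same way with $\sigma_a(T_n)$ in place of $\Sigma_a$, and set it to zero outside $[0,T_n]$. Smearing Eq.~(\ref{comm}) with an arbitrary $L^2$ function shows that $\int S|\hat F_n|^2{\rm d}\omega/2\pi\le c_\psi$, uniformly in $n$. On $[0,T_n]$ we have $|F_n|\le2$ and $|\dot F_n|\le2\Omega(t)$. Hence there is a $K$, depending on $\alpha$ and $\Omega_0$, such that
\[
|\phi_\mu*F_n(t)-F_n(t)|\le\alpha/2\qquad\hbox{for }1\le t\le T_n-1,\quad\mu\ge K\Omega(t+1).
\]
Using $\|{\cal P}_\mu F_n\|\ge\|\phi_\mu*F_n\|$, we find
\[
c_\psi\ge\int_0^\infty\|\phi_\mu*F_n\|^2\,[-{\rm d}S_*(\mu)]\ge\frac{\alpha^2}4\int_1^{T_n-1}1_{\{|F_n|>\alpha\}}\,S_*\big(K\Omega(t+1)\big)\,{\rm d}t .
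\]
Since $F_n\to F$ pointwise, Fatou's lemma proves the assertion.

Now let ${\cal D}$ be the set of times at which $\rho(t)$ is at least a fixed positive distance from the separable states. Suppose that ${\cal D}$ is not thin. The triple $(\sigma_x(t),\sigma_y(t),\sigma_z(t))$ lies in a set that is compact and metrizable in the weak operator topology. By compactness there is a triple $\Sigma$ each of whose neighborhoods is visited on a non-thin subset of ${\cal D}$. In particular $\Sigma$ is a limit along some $T_n\to\infty$ in ${\cal D}$.

If $\langle\psi|[\Sigma_z,\Sigma_a]|\psi\rangle$ were nonzero, $|F(t)|$ would be bounded below during all visits to a small neighborhood of $\Sigma$. This contradicts what we have just proved. Since the vectors $\psi$ are dense, $[\Sigma_z,\Sigma_a]=0$.

Put $Y=(\Sigma_x+i\Sigma_y)/2$ and $p_\pm=(1\pm\Sigma_z)/2+\epsilon$ with $\epsilon>0$. The first of the matrices
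\[
\begin{pmatrix}p_+&Y\\Y^\dagger&p_-\end{pmatrix},\qquad
\begin{pmatrix}p_+&Y^\dagger\\Y&p_-\end{pmatrix}
\]
is positive, being a weak limit of positive matrices. The operator $D=(p_-/p_+)^{1/2}$ commutes with $Y$. Multiplying the first matrix on both sides by ${\rm diag}(D,D^{-1})$ and exchanging the two indices gives the second, which is therefore also positive.

At $\epsilon=0$ the vacuum expectations of the two matrices are, up to a factor two and an overall transpose, $\lim\rho(T_n)$ and its partial transpose. A two-qubit state with positive partial transpose is separable \cite{HHH}. This contradicts $T_n\in{\cal D}$, so ${\cal D}$ is thin.

Under (B), the whole half-line is thin exactly when $\Theta(\infty)<\infty$. In that case, multiplying the envelope by a large constant makes $\Theta(\infty)$ small and $\Omega_0$ large, so Theorem 1 applies. We have obtained the restriction on the driving field.

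\medskip
{\bf Theorem 2.} {\it Under (A), for every admissible field, the times at which $\rho(t)$ is at least a given positive distance from the separable states form a thin set. Under (A) and (B), consider the condition}
\begin{equation}
\int_0^\infty S(\Omega(t))\,{\rm d}t<\infty.\label{restriction}
\end{equation}
{\it If it holds, then for each $\varepsilon_0>0$ some field bounded by a constant multiple of $\Omega(t)$ has $\varepsilon(t)\le\varepsilon_0$ for all $t$. If it fails, then for every field bounded by any multiple of $\Omega(t)$ the atomic channel tends to an entanglement-breaking channel along a sequence $t\to\infty$, and $\limsup_{t\to\infty}\varepsilon(t)\ge1/2$.}

\section{Polarization evolution in the driven multiphoton system}

We now keep the reservoir and the drive and add a cavity mode of frequency $\omega_{\rm c}$ with a $k$-photon coupling, $k\ge1$ \cite{SB,SR}. In the frame in which the mode rotates at $\omega_{\rm c}$ and the atom at $k\omega_{\rm c}$, the Hamiltonian is
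\begin{equation}
H(t)=g(Q+Q^\dagger)+\sigma_z[B(t)-\Delta/2]+H_{\rm d}(t),\qquad Q=(a^\dagger)^k\sigma_-,
\end{equation}
with $\Delta=k\omega_{\rm c}-\omega_0$. The phase of $a$ is chosen so that $g>0$. The supersymmetric generators obey $Q^2=0$ and $\{Q,Q^\dagger\}=N'$, where $N'=(m+k)!/m!$ on the doublet $\{|+,m\rangle,|-,m+k\rangle\}$. Without the drive each doublet is invariant, so the propagator can be constructed as before.

Fix $T$, and let $V(t)=R(t)^\dagger U(t,0)$ be the propagator in the frame of the drive. This is the ordinary rotating frame whenever $R(t)=\pm1$. Consider a family of fields with $d|E|\le\Omega$, where the constant $\Omega$ tends to infinity. We say that it {\it isolates the model with factor} $\lambda$ if, for every atom--cavity state $\psi$,
\begin{equation}
\sup_{t\le T}\|V(t)(\psi\otimes\vac)-U_\lambda(t)\psi\otimes\vac\|\to0,\qquad U_\lambda(t)=e^{-i\lambda gt(Q+Q^\dagger)}.\label{iso}
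\end{equation}
The assumption made in \cite{SR} corresponds, at resonance, to $\lambda=1$. By unitarity, Eq.~(\ref{iso}) holds uniformly on compact sets of $\psi$, and also for $V(t,t')$ and $U_\lambda(t-t')$.

To measure the remaining error, let $\psi_0$ be a maximally entangled state of a reference system and any finite sum of doublets. The atomic marginal of $U_\lambda(t)\psi_0$ is then maximally mixed at all times. Let $\Pi$ now project onto $U_\lambda(T)\psi_0$, and define
\[
\varepsilon_{\rm JC}=\|(1-\Pi)V(T)(\psi_0\otimes\vac)\|^2 .
\]
Constants in this section may depend on $T$, $g$, $k$, $\Delta$ and $\psi_0$.

\medskip
{\it The least error.} By Eq.~(\ref{pull}), the one-particle component alone gives $\varepsilon_{\rm JC}\ge\int G\|\hat y\|^2{\rm d}\omega/2\pi$, where on $[0,T]$
\[
y(t)=(1-\Pi)\langle\vac|V(T,t)\,\bn(t)\cdot\sigma\,V(t)|\psi_0\otimes\vac\rangle .
\]
Here $\bn(t)$ belongs to the actual field, and both $y$ and $\bn$ are extended by zero.

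The vectors $\xi_a(t)=U_\lambda(T-t)\sigma_aU_\lambda(t)\psi_0$ are orthonormal and orthogonal to $U_\lambda(T)\psi_0$. They are trigonometric polynomials, with frequencies in some fixed interval $[-\nu,\nu]$. Equation (\ref{iso}) gives $\langle\xi_a|y\rangle=n_a+o(1)$ uniformly on $[0,T]$. Multiplication by $\xi_a$ shifts frequencies by at most $\nu$. Let ${\cal P}_{[\cdot,\cdot]}$ project onto a frequency interval. By Bessel's inequality and the reality of $\bn$,
\begin{equation}
\|{\cal P}_{[-\nu,\mu+\nu]}y\|^2\ge\|{\cal P}_{[0,\mu]}\bn\|^2-o(1)=\tfrac12\|{\cal P}_\mu\bn\|^2-o(1),\label{band}
\end{equation}
uniformly in $\mu\ge0$.

For large $\Omega$ and all $\omega\ge-\nu$, the hypotheses give
\[
G(\omega)\ge2(1-\gamma)S(\Omega)\,h\big(\max(\omega-\nu,0)/\Omega\big).
\]
We integrate Eq.~(\ref{band}) against $-{\rm d}h(\mu/\Omega)$, a measure of mass $1+s/2$, and apply Eq.~(\ref{local}) to $\bn$. Since $\gamma$ is arbitrary,
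\begin{equation}
\varepsilon_{\rm JC}\ge(1-o(1))\,T\,S(\Omega).\label{JClower}
\end{equation}

\medskip
{\it The largest coupling.} Isolation implies $\varepsilon_{\rm JC}\to0$. Equation (\ref{band}) with fixed $\mu$ then shows that $\bn\to0$ weakly. Write $R^\dagger\sigma_aR=\sum_bO_{ab}(t)\sigma_b$, and pass to a weak limit $\bar O(t)$ of these rotation matrices. Its $z$ row vanishes. We also write
\[
g(Q+Q^\dagger)=\sigma_xX_x+\sigma_yX_y,\qquad X_x=\tfrac g2[a^k+(a^\dagger)^k],\quad X_y=\tfrac{ig}2[a^k-(a^\dagger)^k].
\]

Take matrix elements of the integrated Schr\"odinger equation for $V$ between vectors $\psi'\otimes\vac$ and $\psi\otimes\vac$ with finitely many photons. By Eq.~(\ref{pull}), the reservoir term is a double integral of $C(t-t')n_a(t)n_b(t')$ against bounded functions that converge uniformly. It tends to zero because $C\in L^1$ and $\bn\to0$ weakly. The detuning term also tends to zero. In the limit,
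\[
\sum_{a=x,y}\sum_b\bar O_{ab}(t)\,\sigma_bX_a=\lambda(\sigma_xX_x+\sigma_yX_y)
\]
for almost every $t$. Since $X_x$ and $X_y$ are linearly independent, $\bar O={\rm diag}(\lambda,\lambda,0)$.

Every rotation has trace at least $-1$. Applying this to $O$ and to ${\rm diag}(-1,-1,1)\,O$ gives $|\lambda|\le1/2$. The same convex constraint governs the simulation of two-qubit Hamiltonians \cite{Bennett}.

\medskip
{\it A field that attains both limits.} Let one period consist of $M$ full turns about each of the axes $+x,+y,-y,-x$, in this order and at Rabi frequency $\Omega$. This is a continuous, time-symmetric version of the $XXYY$ sequence of \cite{Arr}. Lowering $\Omega$ by $O(1)$ makes $T$ a multiple of the period $\tau$. The mean of $O(t)$ is ${\rm diag}(\frac12,\frac12,0)$, and $R(t)$ is symmetric about the middle of each period.

Assume first that $s<2$. In the scaled time $\Omega t$, the time average of $\bn(t)\cdot\bn(t+r)$ tends to $\cos r$ as $M\to\infty$. The weights $|\bn_l|^2$ therefore concentrate at $|\nu_l|=1$. The primitive of $\bn$ is bounded by $2$, so $\sum_{l\ne0}|\bn_l|^2\nu_l^{-2}\le4$. By uniform integrability, ${\cal I}[\bn]\to1$.

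Fix $M$, split the reservoir at $\Lambda=\Omega^{2/3}$, and include the cavity and the detuning in $V_<$. In the vacuum, $B_<$, $\dot B_<$ and $\ddot B_<$ have root mean squares $O(\Lambda^{1/2})$, $O(\Lambda^{(3-s)/2})$ and $O(\Lambda^{(5-s)/2})$. Apply the Dyson expansion for one period to $\psi\otimes\vac$, where $\psi$ has a bounded photon number.

In the first-order term, the constant and linear Taylor terms of $B_<$ about the midpoint integrate to zero. This leaves $-i\tau g(Q+Q^\dagger)/2$, with error $O(\tau^3\Lambda^{(5-s)/2})$. In the second-order term we freeze $B_<$ at the midpoint, with error $O(\tau^3\Lambda^{(4-s)/2})$. By time symmetry the frozen ordered integral is half the square of the frozen first-order term. The third-order remainder is $O(\tau^3\Lambda^{3/2})$.

Since $U_{1/2}$ preserves the doublets, we can telescope over the periods and find
\begin{equation}
\|V_<(t)(\psi\otimes\vac)-U_{1/2}(t)\psi\otimes\vac\|=O(\Omega^{-2}\Lambda^{(5-s)/2})=O(\Omega^{-(1+s)/3})\label{track}
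\end{equation}
at multiples of $\tau$. At other times the error is $O(\Omega^{-1/3})$.

Equation (\ref{dyson}) still holds, now with $x=O(\Omega^{-2s/3})$. This proves Eq.~(\ref{iso}) with $\lambda=1/2$, first for finitely many photons and then by density. The proof of isolation used only upper bounds on $G$ and $G'$. It therefore covers $s\ge2$ as well, on replacing $s$ by a smaller exponent.

For the error at $s<2$, replace the vectors $\xi_a$ in Eq.~(\ref{dyson}) by $V_<^\dagger(t)\sigma_a(U_{1/2}(t)\psi_0\otimes\vac)$. This changes the square root of the spectral integral by $O(\Lambda^{-s/2}\Omega^{-1/3})=O(\Omega^{-(1+s)/3})$. The new vectors are orthonormal and have derivatives $O(\Lambda^{1/2})$, so Eq.~(\ref{osc}) applies with $\theta=1$. Both $x$ and $\Omega^{-(1+s)/3}$ are $o(\Omega^{-s/2})$. Hence
\[
\varepsilon_{\rm JC}\le({\cal I}[\bn]+o(1))\,T\,S(\Omega).
\]
Letting $M$ grow sufficiently slowly with $\Omega$, we obtain the following.

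\medskip
{\bf Theorem 3.} {\it Assume (A) and (B), and fix $k\ge1$, $g>0$, $\Delta$ and $T$. Every family of fields that isolates the multiphoton model has $|\lambda|\le1/2$ and $\varepsilon_{\rm JC}\ge(1-o(1))TS(\Omega)$. The value $\lambda=1/2$ is attained for every $s$. If $s<2$, it is attained with $\varepsilon_{\rm JC}=(1+o(1))TS(\Omega)$.}

\medskip
The polarization now follows from the known solution of the closed model \cite{SB}. Let the cavity start in $|m\rangle$ and the atom in any state. Put
\[
r_+=\sqrt{(m+k)!/m!},\qquad r_-=\sqrt{m!/(m-k)!},
\]
with $r_-=0$ for $m<k$. Since $(Q+Q^\dagger)^2=N'$, the diagonal part of $U_\lambda(t)$ is $\cos(\lambda gt\sqrt{N'})$. The other part changes the photon number and does not contribute to the off-diagonal atomic element $\rho_{+-}$. For every isolating family, uniformly on $[0,T]$,
\begin{equation}
\rho_{+-}(t)\to\rho_{+-}(0)\cos(\lambda gr_+t)\cos(\lambda gr_-t).\label{pol}
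\end{equation}
In this limit, and between the zeros of the cosines, the dispersive part $u=\rho_{-+}+\rho_{+-}$ and the absorptive part $v=i(\rho_{-+}-\rho_{+-})$ obey
\begin{equation}
\dot u=c_1(t)u,\qquad\dot v=c_1(t)v,\qquad
c_1(t)=-\lambda g\,[r_+\tan(\lambda gr_+t)+r_-\tan(\lambda gr_-t)],\label{uv}
\end{equation}
with $|\lambda|\le1/2$.

\section{Brief discussion}

Consider first a constant envelope. By Theorem 1, the longest time for which the infidelity can be kept below $\varepsilon_0$ is $(1+o(1))\,\varepsilon_0/S(\Omega)$, as $\Omega\to\infty$ and then $\varepsilon_0\to0$. For the Drude density $J(\omega)=\alpha\omega\omega_{\rm D}^2/(\omega^2+\omega_{\rm D}^2)$ this is $\varepsilon_0\Omega/(\pi\alpha\omega_{\rm D}^2)$, however large the fixed coupling $\alpha$ may be.

For the same reservoir, Eq.~(\ref{restriction}) reads $\int^\infty{\rm d}t/\Omega(t)<\infty$. A large multiple of an envelope growing like $t\ln^2t$ maintains coherence forever, whereas no multiple of one growing like $t\ln t$ does. For an Ohmic density with an exponential cutoff, the first part of Theorem 2 excludes every envelope that is $o(\ln t)$.

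Condition (\ref{restriction}) replaces the restriction equation quoted in \cite{SR}. For our reservoirs, the reservoir term of that equation tends to $S(0)>0$, so it has no solution at late times with $\sin\omega_0t\ge0$.

Equation (\ref{uv}) likewise replaces the polarization equations of \cite{SR}. Its short-time coefficient $-\lambda^2g^2(r_+^2+r_-^2)t$ is their resonant $c_1$, with $g$ replaced by $\lambda g$. Their second coefficient $c_2$ should be zero, because $\sigma_\mp\rho\,\sigma_\pm$ has no off-diagonal elements. The unbounded growth of $u$ found there therefore does not occur.

The results assume noiseless controls, and the sharp constants require a power-law tail. Theorem 1 concerns coherence throughout the storage interval, not only at its end. In the multiphoton model we have matched the lower bound only for fixed $T$ and $s<2$; whether it is attained for $s\ge2$ remains open.

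\end{document}
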